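# The sharp blow-up threshold for a model of cell motion with boundary signal production, in every smooth domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $c_t=\nabla\cdot(\nabla c-Ac)$ with no-flux boundary conditions and $A=\int_{\partial\Omega}c^m\nu$. Meunier and Souplet found the critical mass for $m=1$, but obtained blow-up only for monotone data in intervals and cylinders. We prove that, for every $m\ge1$ and every smooth bounded domain, the sharp threshold is $m\int c_0^m=1$. At or below it, all solutions are global and converge. At every level above it, some solutions blow up. For $m>1$ we estimate the blow-up rate of these solutions. For $m=1$ in convex domains we characterize blow-up and show that it is generic at every supercritical mass.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge1$, be a bounded connected domain with $C^\infty$ boundary and outer normal $\nu$. For $m\ge1$ consider
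$$
c_t=\nabla\cdot(\nabla c-Ac)\ \text{ in }\Omega,\qquad (\nabla c-Ac)\cdot\nu=0\ \text{ on }\partial\Omega,\qquad A(t)=\int_{\partial\Omega}c^m\nu .\tag{1}
$$
Initial data $c_0$ are continuous on $\overline\Omega$, nonnegative and not identically zero. We write $T^*$ for the maximal existence time, and set
$$
M=\int_\Omega c_0,\qquad \bar c=M/|\Omega|,\qquad N(c)=m\int_\Omega c^m .
$$

### Previous results

On the half-line with $m=1$, the critical mass $M=1$, convergence at that mass and blow-up above it were established in [CMV, CHMV, LMM]. See [BHJ] for a probabilistic treatment, and [EMV] for an interval with an additional confining drift.

The best results I know for (1) are those of Meunier and Souplet [MS].

* For $m=1$, solutions are global and bounded if $M\le1$, and converge to $\bar c$ if $M<1$ (Theorem 3 there).
* For $m>1$, solutions are global and converge if $\|c_0\|_m$ is below an unspecified small constant (Theorem 4). The authors note that they have no sharp condition. The value $m^{-1/m}$ appears in their Remark 1.2 as the norm of the nonconstant steady states on an interval.
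* Blow-up occurs for $m=1$, $M>1$, and for concentrated data when $m>1$. This requires that $\Omega$ be an interval or a cylinder and that $c_0$ be axisymmetric and monotone along the axis (Theorem 5). Blow-up in more general domains is left open in Remark 1.3(iv).
* Blow-up solutions satisfy $\|c(t)\|_\infty\ge C^{-1}(T^*-t)^{-1/(2m)}$ (Theorem 8). Upper estimates are left open.

### New results

**Theorem 1 (sharp threshold).** *Let $m\ge1$ and let $\Omega$ be any smooth bounded domain.*

*(a) If $N(c_0)\le1$, the solution is global and converges uniformly to a steady state. If $m=M=1$, the limit is the unique function $c_a=e^{a\cdot x}/\int_\Omega e^{a\cdot x}$ with $\int xc_a=\int xc_0$, and the convergence is exponential. In all other cases the limit is $\bar c$, unless $c_0$ is itself a steady state.*

*(b) For every $N_0>1$ there is a smooth positive $c_0$ with $N(c_0)=N_0$ and $T^*<\infty$.*

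Part (b) follows from the next theorem, which uses no symmetry, monotonicity or convexity.

**Theorem 2 (blow-up in every domain).**

*(a) Let $m=1$ and $M>1$. Let $x_0\in\partial\Omega$ lie on the boundary of a ball containing $\Omega$; such points always exist. There are $\varepsilon_0,C>0$ such that, for all data of mass $M$,*
$$
Z_0:=\int_\Omega (x_0-x)\cdot\nu(x_0)\,c_0\,dx\le\varepsilon_0\quad\Longrightarrow\quad T^*\le CZ_0 .
$$

*(b) Let $m>1$. Prescribe either any value $N(c_0)>1$ or any mass $M>0$. There is a smooth positive datum with this value such that $T^*<\infty$ and, as $t\to T^*$,*
$$
|A(t)|\asymp (T^*-t)^{-1/2},\qquad \|c(t)\|_\infty^m\le C\,(T^*-t)^{-1/2}\,|\log(T^*-t)|^{n-1}.\tag{2}
$$

In particular, the exponent $1/(2m)$ in the lower bound of [MS] is optimal for $m>1$.

For $m=1$ and convex domains we classify all supercritical solutions. Put
$$
J(c)=\Big|\int_\Omega\nabla c\Big|^2-\int_\Omega\frac{|\nabla c|^2}{c}.
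$$

**Theorem 3 (dichotomy and generic blow-up).** *Let $m=1$, $M>1$, and let $\Omega$ be smooth and convex.*

*(a) $T^*<\infty$ if and only if $J(c(t))>0$ for some $t\in(0,T^*)$. For every such $t$,*
$$
T^*-t\le \frac{nM}{2J(c(t))}.
$$
*Every global solution converges uniformly to $\bar c$.*

*(b) On any line segment of data of mass $M$, either all data or only finitely many give global solutions. The data that blow up form an open dense subset of the data of mass $M$, in the uniform norm.*

Nonconstant global solutions with $M>1$ do exist: even data in a centrally symmetric domain give $A\equiv0$. I do not know whether Theorem 3 holds without convexity, or whether (2) holds for all blow-up solutions.

## 2. Known facts

Let $e^{t\Delta}$ be the Neumann heat semigroup, with kernel $p_t$, and let $K(t)f=\int_\Omega\nabla_yp_t(\cdot,y)\cdot f(y)\,dy$. Let $H(t)=\int c\log c$. We use the following facts from [MS].

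**(F1)** Problem (1) has a unique maximal classical solution. It conserves mass, is positive on $\overline\Omega$ for $t>0$, and satisfies
$$
c(t)=e^{t\Delta}c_0+\int_0^tK(t-\tau)[A(\tau)c(\tau)]\,d\tau,\qquad \|K(t)\|_{L^\infty\to L^\infty}\le Ct^{-1/2}.\tag{3}
$$
A bound for $\|c\|_\infty$ on $[t-1,t]$ gives a bound for $c(t)$ in $C^{2+\alpha}(\overline\Omega)$. See [MS, Theorem 1 and §§3–4].

The contraction principle applied to (3) shows that $c$ is continuous up to $t=0$ and depends continuously on $c_0$ in the uniform norm. By the Schauder bootstrap, $c$ and $A$ are smooth for $t>0$.

**(F2)** If $\int_0^{T^*}|A|^2<\infty$, or if $m=1$ and $H$ is bounded above, then $T^*=\infty$ and $c$ is bounded. See [MS, Lemma 5.4, §4 and §6].

For $m=1$ we have $A=\int\nabla c$. With $v=\nabla\log c-A$, integration by parts gives
$$
\frac d{dt}\int xc=-\int cv=(M-1)A,\qquad H'=J(c)=(M-1)|A|^2-\int c|v|^2 .\tag{4}
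$$

## 3. Proof of Theorem 1(a)

**The case $m>1$.** We redo the computation of [MS, Proposition 5.2] for $p=m$, with the exact constant. Put $N=N(c(t))$ and $I=m\int c^{m-2}|\nabla c|^2$. Since $A=m\int c^{m-1}\nabla c$, integration by parts and Cauchy–Schwarz give
$$
N'=m(m-1)(|A|^2-I),\qquad |A|^2\le NI .
$$
Thus $N'\le m(m-1)|A|^2(N-1)/N$, and Gronwall's lemma gives $N\le1$ for all $t$.

Suppose $N\equiv1$. Then equality holds in Cauchy–Schwarz, so $\nabla\log c$ is independent of $x$. The boundary condition forces $\nabla\log c=A$, and $c$ is stationary.

Otherwise $N(t_1)<1$ for some $t_1>0$. From $N'\le -m(m-1)(1-N)I$ we get
$$
\int_{t_1}^{T^*}|A|^2\le\int_{t_1}^{T^*}I<\infty .
$$
By (F1) and (F2), the solution is global and $\{c(t):t\ge1\}$ is precompact in $C^2$. Along a sequence $t_j\to\infty$ with $I(t_j)\to0$, we have $c(t_j)\to\bar c$. By monotonicity, $N(c(t))\to N(\bar c)$. The constant $\bar c$ is the only minimizer of $N$ with mass $M$, so $c(t)\to\bar c$.

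**The case $m=1$.** The case $M<1$ is [MS, Theorem 3], so let $M=1$. By (4) and (F2), $c$ is global and bounded, and $X=\int xc$ is constant.

The point $X$ is interior to the convex hull of $\Omega$. Hence $b\mapsto\log\int e^{b\cdot x}-b\cdot X$ is strictly convex and coercive. Its minimizer $a$ is the unique vector with $\int xc_a=X$. For every $b$,
$$
E(t):=\int c\log(c/c_a)\le\int c\log(c/c_b).
$$
The uniform measure on $\Omega$ satisfies a logarithmic Sobolev inequality. By bounded perturbation [HS], so do the measures $c_b\,dx$, uniformly for bounded $b$. As in [LMM], we apply it to the instantaneous equilibrium $b=A(t)$. For some $\gamma>0$,
$$
E'=-\int c\,|\nabla\log(c/c_{A(t)})|^2\le-\gamma\int c\log(c/c_{A(t)})\le-\gamma E .
$$
Pinsker's inequality and the uniform $C^1$ bound give exponential convergence in $L^\infty$. ∎

## 4. Proof of Theorem 2(a)

We correct the first moment used in [CHMV, MS] by a term that moves with the drift.

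Take $x_0=0$ and $\mathbf e=\nu(0)$. If the enclosing ball has radius $R$, then $|x|^2\le-2R\,\mathbf e\cdot x$ on $\Omega$. Define
$$
\xi(t)=\frac1{M-1}\int xc,\qquad z(t)=-\mathbf e\cdot\xi(t)>0 .
$$
By (4), $\xi'=A$. By the inequality for $|x|^2$ and Cauchy–Schwarz,
$$
|\xi|^2+\int|x-\xi|^2c\le C_0z,\qquad C_0=C_0(R,M).\tag{5}
$$

Choose $\chi\in C_c^\infty(\mathbb R^n)$ with $\chi\ge0$, $\chi=0$ near $0$, and $\partial_\nu\chi+\mathbf e\cdot\nu\ge\frac12$ on $\partial\Omega$. To construct it, take a smooth $h\ge0$ on $\partial\Omega$ that vanishes near $0$ and equals $2$ where $\mathbf e\cdot\nu\le\frac12$. Then cut off the function $y+r\nu(y)\mapsto(1+r)h(y)$ in $r$. Note that $\chi+|\Delta\chi|\le C|x|^2$.

Put $\varphi=\chi-\eta|x|^2$, where $0<\eta\le1/(2C_0)$ and $2\eta\operatorname{diam}\Omega\le\frac14$. There is $\delta>0$ such that
$$
\nu\cdot\nabla\varphi(x-\xi)+\mathbf e\cdot\nu\ge0\qquad(x\in\partial\Omega,\ |\xi|\le\delta).
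$$
Let $Y=z+\int\varphi(x-\xi)\,c$. By (5), $z/2\le Y\le Cz$. Because $\xi'=A$, the drift terms cancel on differentiating:
$$
Y'=\int_\Omega\Delta\varphi(x-\xi)\,c-\int_{\partial\Omega}\big(\nu\cdot\nabla\varphi(x-\xi)+\mathbf e\cdot\nu\big)c .
$$
If $Y$ is below a small constant, then $|\xi|\le\delta$ by (5), and
$$
Y'\le-2n\eta M+CY\le-n\eta M .
$$
For small $Z_0$ this holds initially, and hence on all of $(0,T^*)$. Since $Y>0$, we get $T^*\le Y(0)/(n\eta M)\le CZ_0$. ∎

## 5. Proof of Theorem 2(b)

For $m>1$ the first moment no longer controls $A$, and contributions from different parts of the boundary could cancel. We approximate $c$ near the boundary by half-line solutions, one for each normal direction. We then show that $|A|$ grows at the self-similar rate while its direction stays in a narrow cone.

### 5.1 The data

Let $d=\operatorname{dist}(\cdot,\partial\Omega)$. Fix a small $\delta>0$ such that $d$ is smooth on $\{d\le3\delta\}$, and put $\mathbf n=-\nabla d$ there. Fix a unit vector $\mathbf e$, and write $\angle\omega$ for the angle between $\omega$ and $\mathbf e$. For $\Gamma\in(1,2)$ and $\sigma,\lambda>1$ set
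$$
U_0(r)=(\Gamma\lambda)^{1/m}e^{-\lambda r},\qquad \psi(\omega)=\psi_0e^{\sigma\,\mathbf e\cdot\omega},
$$
where $\psi_0>0$ is chosen so that $\int_{\partial\Omega}\psi(\nu)^m=1$.

**Proposition 4.** *Fix $\Gamma\in(1,2)$ and $M_1>0$. Let $\sigma$ be large enough, and then $\lambda$ large enough. If $c_0$ has mass at most $M_1$ and equals $\psi(\mathbf n)U_0(d)$ on $\{d\le2\delta\}$, then $T^*<\infty$ and (2) holds.*

This implies Theorem 2(b). Use a fixed cutoff to join $\psi(\mathbf n)U_0(d)$ to the constant $1/\lambda$ across $\{2\delta\le d\le3\delta\}$. As $\lambda\to\infty$, the mass of this function tends to $0$ and its value of $N$ tends to $\Gamma$. Adding a bounded multiple of a fixed bump supported in $\{d>3\delta\}$ gives any prescribed mass, or any prescribed value $N>\Gamma$. Finally, $\Gamma$ can be arbitrarily close to $1$.

### 5.2 The half-line problem

For a drift $a(t)$, continuous for $t\ge0$ and smooth for $t>0$, let $U=U[a]$ be the bounded solution of
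$$
U_t=U_{rr}+aU_r\ \ (r>0),\qquad U_r+aU=0\ \ (r=0),\qquad U(\cdot,0)=U_0 .
$$
In terms of the Neumann and Dirichlet semigroups of the half-line,
$$
U(t)=e^{(t-t_0)\Delta_N}U(t_0)+\int_{t_0}^t a(\tau)\,\partial_re^{(t-\tau)\Delta_D}U(\tau)\,d\tau .\tag{6}
$$
The operator $\partial_re^{t\Delta_D}$ has norm at most $Ct^{-1/2}$ on $L^\infty$ and on $L^1$. So the Picard series converges also for complex $a$, and $U[a]$ is analytic in $a\in L^3(0,T)$.

For real $a$ we have $U>0$. The cumulative mass $V=\int_0^rU$, also used in [LMM], solves $V_t=V_{rr}+aV_r$ with $V(0,t)=0$. We need two properties.

**(U1)** $\min(0,\min_{[0,t]}a)\le-U_r/U\le\max(\lambda,\max_{[0,t]}a)$.

**(U2)** If $a\le\tilde a$, then $U[a](0,t)\le U[\tilde a](0,t)$.

For (U1), apply the maximum principle to $U_r+kU$, with $k$ constant. Its boundary value is $(k-a)U$ and its initial value is $(k-\lambda)U_0$. The incompatibility at $(0,0)$ is removed by approximating $a$ with drifts equal to $\lambda$ near $t=0$. For (U2), comparison gives $V[a]\le V[\tilde a]$, and we differentiate at $r=0$.

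From now on $A$ is the drift of the actual solution $c$, and
$$
U(r,t,\omega)=U[\omega\cdot A](r,t),\qquad G(r,t,\omega)=\psi(\omega)U(r,t,\omega).
$$

### 5.3 The bootstrap hypothesis

Set
$$
\kappa=\tfrac14(1-1/m)^m,\qquad q=12^{m/(m-1)},\qquad \eta_0=e^{-m(m-1)q/\kappa}.
$$
Choose $\eta\in(0,1)$ with $(1+2\eta)^m\le\min(\Gamma,1+\eta_0)$, and let $\varepsilon=\eta/6$. Then
$$
(1-\varepsilon)\min(\Gamma,1+\eta_0)\ge(1+\eta)^m.\tag{7}
$$
In Steps 1–4, the constants $C$ and those implicit in $\asymp$ depend only on $\Omega,\delta,m,\Gamma$. In particular they are independent of $\sigma$, $\lambda$ and $T$.

Let $\Sigma=\{y\in\partial\Omega:\angle\nu(y)\le\varepsilon\}$. For functions on $\Sigma$ define
$$
\|f\|^m=\int_\Sigma\psi(\nu)^m|f|^m,\qquad g(t)=U(0,t,\nu(\cdot)).
$$
The hypothesis is
$$
\angle A(t)\le\varepsilon,\qquad(1-\varepsilon)|A(t)|\le\|g(t)\|^m\le(1+\varepsilon)|A(t)|.\tag{B}
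$$

The Gauss map $\nu$ is onto the unit sphere, so $\int_{\partial\Omega}\psi(\nu)^m|\nu-\mathbf e|\to0$ as $\sigma\to\infty$. Hence, for large $\sigma$, (B) holds strictly at $t=0$, and
$$
\angle A(0)<\varepsilon/4,\qquad\|g(0)\|^m\ge(1-\varepsilon)\Gamma\lambda,\qquad|A(0)|\le2\lambda .
$$
Assume that (B) holds on $[0,T]$, with $T<T^*$. We show that it holds strictly there.

### Step 1. The growth of $|A|$

We prove that there is $T'>T$ such that, on $[0,T]$,
$$
|A(t)|\asymp\beta(t):=(T'-t)^{-1/2},\qquad T'\asymp\lambda^{-2},\qquad T'-T\le C\big(\max_{[0,T]}|A|\big)^{-2}.\tag{8}
$$
In this step $\omega=\nu(y)$ with $y\in\Sigma$. Then $(1-\varepsilon)|A|\le a\le|A|$, and $U$ is nonincreasing in $r$ by (U1).

*An exponential moment.* We use a variant of Kaplan's method [K]. For $\ell>0$ put
$$
\mu=(m-1)\ell,\qquad F=\int_0^\infty e^{-\mu r}U\,dr,\qquad Q_\ell(t)=m\,\ell^{1-1/m}\|F(t)\| .
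$$
Integration by parts gives $F_t=\mu((\mu+a)F-g)$. By Hölder's inequality,
$$
\tfrac d{dt}\|F\|\ge\mu\big((1-\varepsilon)(\mu+|A|)\|F\|-\|g\|\big).
$$
Young's inequality gives $m\ell^{1-1/m}|A|^{1/m}\le\mu+|A|$. Together with (B), this yields
$$
Q_\ell'\ge\mu(\mu+|A|)\big((1-\varepsilon)Q_\ell-1-\varepsilon\big).
$$
The right side is at least $\eta\mu^2/2$ when $Q_\ell\ge1+\eta$. Also $F\le g/\mu$, so (B) gives $|A|\ge2\kappa\ell Q_\ell^m$. Consequently
$$
Q_\ell(t_0)\ge1+\eta\quad\Longrightarrow\quad|A(t)|\ge2\kappa\ell\Big(1+\tfrac\eta2\mu^2(t-t_0)\Big)\quad\text{on }[t_0,T].\tag{9}
$$

*Passage to smaller scales.* Let $\ell_k=q^k\lambda$ and $t_0=0$. For $k\ge1$ let $t_k$ be the first time at which $|A|=\ell_k$. Let $k_*$ be the last index for which $t_k\le T$, and set $t_{k_*+1}=T$. For $k\le k_*$, (U1) and (B), or the initial conditions if $k=0$, give
$$
U(r,t_k)\ge g(t_k)e^{-\ell_kr},\qquad(1-\varepsilon)\ell_k\le\|g(t_k)\|^m\le2\ell_k.\tag{10}
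$$
We claim that $Q_{\ell_k}(t_k)\ge1+\eta$ for all $k\le k_*$. For $k=0$ this follows from $Q_\lambda(0)^m=\|g(0)\|^m/\lambda$ and (7).

Suppose the claim holds for some $k<k_*$, and write $\ell=\ell_{k+1}$. By (9), $a\ge\kappa\ell_k$ on $[t_k,T]$. Hence
$$
g(t_k)\,\ell_k^{-1}(1-e^{-\kappa\ell_kr})
$$
is a subsolution of the equation for $V$, and by (10) it lies below $V$ at time $t_k$. At $r_*=1/(\kappa\ell_k)$ we obtain $V(r_*,t_{k+1})\ge g(t_k)/(2\ell_k)$. Therefore
$$
\mathcal R:=\int_0^{r_*}\big(U(r,t_{k+1})-g(t_{k+1})e^{-\ell r}\big)\,dr\ \ge\ \frac{g(t_k)}{2\ell_k}-\frac{g(t_{k+1})}{\ell}.
$$
By (10) and $q^{1-1/m}=12$,
$$
\|\mathcal R\|\ge\tfrac14\ell_k^{1/m-1}-2\ell^{1/m-1}=\ell^{1/m-1}.
$$
The integrand defining $\mathcal R$ is nonnegative for all $r>0$, again by (10). So
$$
F(t_{k+1})\ge\frac{g(t_{k+1})}{m\ell}+e^{-(m-1)q/\kappa}\,\mathcal R .
$$
Using $(x+y)^m\ge x^m+y^m$ for $x,y\ge0$, we find $Q_\ell(t_{k+1})^m\ge1-\varepsilon+\eta_0$. By (7), the claim follows.

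*Lengths of the time intervals.* For $k\le k_*$, the claim and (9) give
$$
2\kappa\ell_k\le|A|\le q\ell_k\ \text{ on }[t_k,t_{k+1}],\qquad t_{k+1}-t_k\le C\ell_k^{-2}.
$$
Since $g=\sup_rU$, formula (6) gives, pointwise on $\Sigma$,
$$
\max_{[t_k,t_{k+1}]}g\le g(t_k)+C\ell_k\sqrt{t_{k+1}-t_k}\,\max_{[t_k,t_{k+1}]}g .
$$
If $\ell_k^2(t_{k+1}-t_k)$ were below a small constant, we would have $g(t_{k+1})^m\le2g(t_k)^m$. For $k<k_*$ this contradicts (10), because $q\ge12$. So $t_{k+1}-t_k\asymp\ell_k^{-2}$ for $k<k_*$.

Take $T'=T+\ell_{k_*}^{-2}$. Summing the geometric series gives $T'-t\asymp\ell_k^{-2}$ on $[t_k,t_{k+1}]$. This proves (8).

Define
$$
s(t)=\int_0^t\beta^2,\qquad S(t)=\sigma+s(t).
$$
Then $(\beta^2)'=\beta^4$, $\beta\asymp\lambda e^{s/2}$, and $\int_0^T\beta\le C/\lambda$.

### Step 2. Dependence on the drift

Consider real drifts with $|a|,|\tilde a|\le3|A|$. By (U1) and (8), $|U_r|\le C\beta U$ for each of them.

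*Upper bounds.* Suppose $|\tilde a-a|\le h\beta$. The function $p=\log(U[\tilde a]/U[a])$ vanishes at $t=0$, grows at most linearly in $r$, and satisfies
$$
|p_t-p_{rr}|\le C\beta|p_r|+Ch\beta^2,\qquad|p_r(0,t)|\le h\beta .
$$
For large $C_1$, the functions $\pm h(e^{-\beta r}+C_1s)$ are barriers. Thus
$$
\big|\log(U[\tilde a]/U[a])\big|\le Ch(1+s).\tag{11}
$$

For real $b(t)$, write $U[a+ib]=\rho e^{i\vartheta}$ locally where it is nonzero. Then
$$
\rho_t=\rho_{rr}+a\rho_r-(\vartheta_r^2+b\vartheta_r)\rho\le\rho_{rr}+a\rho_r+\tfrac14b^2\rho ,
$$
and $\rho_r+a\rho=0$ at $r=0$. By comparison, $|U[a+ib]|\le\exp(\frac14\int_0^tb^2)\,U[a]$.

Combining this with (11), we get $|U(r,t,\omega')|\le CU(r,t,\omega)$ whenever $\omega$ is a real unit vector and $\omega'\in\mathbb C^n$ satisfies $|\omega'-\omega|\le1/(1+s(t))$. Cauchy's estimates now give
$$
|G_r|\le C\beta G,\qquad|\nabla_\omega G|\le CSG,\qquad|\nabla^2_\omega G|\le CS^2G\qquad(|\omega|=1).\tag{12}
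$$

*A lower bound.* Fix $t\le T$ and a drift with $0\le a\le|A|$. Define the linear functional
$$
P[b]=\frac d{dh}\Big|_{h=0}\log U[a+hb](0,t).
$$
Let $\mathcal L=\partial_\tau-\partial_r^2-a\partial_r$. Then $P[b]=W_r(0,t)/U(0,t)$, where $\mathcal LW=bU$ with zero initial and boundary values. In particular, $P[b]\ge0$ if $b\ge0$.

Put $f(\tau)=2+s(t)-s(\tau)$ for $\tau\le t$. We claim that
$$
P[\beta]\le C(1+s(t)),\qquad P[f\beta]\ge s(t)^2/C.\tag{13}
$$
The first bound follows from (11). For the second, let
$$
z(r,\tau)=\int_0^\tau f\beta^2-f(\tau)\beta(\tau)^2r^2 .
$$
We have $(f\beta^2)'=(f-1)\beta^4\ge f\beta^4/2$, and $rU\le V$ since $U$ is nonincreasing. Hence
$$
\mathcal L(zV)=V\mathcal Lz-2z_rU\le f\beta^2\big(7+2ar-\tfrac12\beta^2r^2\big)V .
$$
The bracket is negative once $\beta r$ exceeds a constant. For smaller $r$, we have $V\le re^{C\beta r}U\le CU/\beta$. So $\mathcal L(zV)\le Cf\beta U$ everywhere, and comparison gives $zV\le CW$ for $b=f\beta$. Differentiating at $r=0$ gives $CP[f\beta]\ge z(0,t)\ge s(t)^2/2$.

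### Step 3. The half-line solutions approximate $c$

Let $\tilde c(x,t)=G(d(x),t,\mathbf n(x))$ on $\{d\le\delta\}$. We prove that
$$
c=(1+o(1))\,\tilde c\quad\text{on }\partial\Omega\times[0,T],\tag{14}
$$
where $o(1)\to0$ as $\lambda\to\infty$ with $\sigma$ and $M_1$ fixed, uniformly in $T$.

Since $\mathbf n$ is constant along normal lines, $\tilde c$ satisfies the boundary condition in (1) exactly. For the same reason, no mixed derivatives $G_{r\omega}$ occur in $\Delta\tilde c$. Using the equation for $U$, and summing over repeated indices,
$$
\tilde c_t-\Delta\tilde c+A\cdot\nabla\tilde c=-G_r\Delta d+G_{\omega_i}(A\cdot\nabla\mathbf n_i-\Delta\mathbf n_i)-G_{\omega_i\omega_j}\nabla\mathbf n_i\cdot\nabla\mathbf n_j .
$$
By (12), the ratio $u=c/\tilde c$ solves
$$
u_t=\Delta u+\mathbf b\cdot\nabla u+\gamma u,\qquad\partial_\nu u=0\ \text{ on }\partial\Omega,\qquad u(\cdot,0)=1,
$$
where $\mathbf b=2\nabla\log\tilde c-A$, $|\mathbf b\cdot\nabla d|\le C\beta$ and $|\gamma|\le C(\beta S+S^2)$. Since $dt=\beta^{-2}ds$ and $\beta\asymp\lambda e^{s/2}$,
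$$
E(t):=\int_0^t\sup_x|\gamma|\le C\sigma^2/\lambda .
$$

We next bound $u$ on the inner boundary $\{d=\delta\}$. Let $d(x)=\delta$, and take $\lambda$ so large that $\int_0^T|A|<\delta/4$. The function $c(y+\int_0^tA,t)$ solves the heat equation for $y\in B(x,\delta/2)$. For large $\lambda$ its initial values there are at most $1$, and its $L^1$ norm is at most $M_1$. The interior estimate for the heat equation gives $c(x,t)\le C(1+M_1)$.

To bound $\tilde c$ from below, note that the functions
$$
E_j=\exp\Big(-j\lambda\big(r+\textstyle\int_0^ta\big)+j^2\lambda^2t\Big)\asymp e^{-j\lambda r},\qquad j=1,2,
$$
solve the differential equation for $U$. For a large constant $C_2$, the function $U_0(0)(E_1-C_2E_2)$ is negative at $r=0$ and below $U_0$ at $t=0$. It therefore lies below $U$. For large $\lambda$ this gives $U(\delta,t,\omega)\ge e^{-\lambda\delta}/C$. Hence
$$
0\le u\le C_{\sigma,M_1}e^{\lambda\delta}\quad\text{on }\{d=\delta\}.
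$$

For a large constant $C_3$, the function
$$
B=\cosh(4\lambda d)\,\exp\Big(-2\lambda\delta+C_3\lambda\int_0^t\beta\Big)
$$
satisfies $B_t\ge\Delta B+\mathbf b\cdot\nabla B$ and $\partial_\nu B=0$. On $\{d=\delta\}$ we have $B\ge\frac12e^{2\lambda\delta}\ge1+u$ for large $\lambda$. The maximum principle yields
$$
e^{-E}(1-B)\le u\le e^{E}(1+B).
$$
Since $B\le Ce^{-2\lambda\delta}$ on $\partial\Omega$, (14) follows.

### Step 4. The direction of $A$

If $n=1$, (U2) gives $G(0,t,-\mathbf e)\le e^{-2\sigma}G(0,t,\mathbf e)$. By (14), (B) then holds strictly and $\max_{\partial\Omega}c^m\le C|A|$. So let $n\ge2$.

Put $\Theta(t)=\varepsilon/2-S(t)^{-1/4}$. For large $\sigma$ we have $\Theta\ge\varepsilon/4>\angle A(0)$. Let $t\le T$ be such that
$$
\angle A(\tau)\le\Theta(\tau)\qquad\text{for }0\le\tau\le t.\tag{15}
$$
We show that (15) and (B) are strict at time $t$. By continuity, both are then strict on all of $[0,T]$.

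Write $S=S(t)$ and $\Theta=\Theta(t)$. Let $\Phi(\omega)=\log G(0,t,\omega)$ and $\Phi_*=\max_{|\omega|=1}\Phi$. We claim that, for unit vectors $\omega$,
$$
\angle\omega\ge\Theta-S^{-1/3}\quad\Longrightarrow\quad\Phi(\omega)\le\Phi_*-S^{5/12}/C.\tag{16}
$$

Consider a meridian $\omega(\phi)=\mathbf e\cos\phi+\mathbf e'\sin\phi$, with $\mathbf e'$ a unit vector orthogonal to $\mathbf e$. Let $\Theta-2S^{-1/3}\le\phi\le\pi/4$. The drift $a=\omega(\phi)\cdot A$ is nonnegative, and
$$
-\partial_\phi\Phi=\sigma\sin\phi+P[b],\qquad b(\tau)=-\omega'(\phi)\cdot A(\tau)\ge|A(\tau)|\sin\big(\phi-\angle A(\tau)\big).
$$
By (15) and the convexity of $x\mapsto x^{-1/4}$,
$$
\phi-\angle A(\tau)\ge\tfrac14S^{-5/4}\big(s(t)-s(\tau)\big)-2S^{-1/3}\ge\tfrac14S^{-5/4}f(\tau)-3S^{-1/3}.
$$
Since $\sin(x-y)\ge x/2-y$ for $x,y\in[0,1]$, it follows that
$$
b\ge C^{-1}S^{-5/4}f\beta-CS^{-1/3}\beta .
$$
Also $\sin\phi\ge\varepsilon/10$ for large $\sigma$. By the positivity of $P$ and (13),
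$$
-\partial_\phi\Phi\ge\frac{\varepsilon\sigma}{10}+\frac{s(t)^2}{CS^{5/4}}-CS^{2/3}\ge\frac{S^{3/4}}{C'} .
$$
The last inequality holds because one of $\sigma$ and $s(t)$ is at least $S/2$, and $S\ge\sigma$ is large. Integrating over an interval of length $S^{-1/3}$ proves (16) when $\angle\omega\le\pi/4$.

If $\angle\omega>\pi/4$, choose a unit vector $\tilde\omega$ with $\angle\tilde\omega=\pi/8$. Then $\omega\cdot A\le\tilde\omega\cdot A$ on $[0,t]$, and $\psi(\omega)\le\psi(\tilde\omega)$. By (U2), $\Phi(\omega)\le\Phi(\tilde\omega)$. This completes the proof of (16).

Let $Z=\int_{\partial\Omega}c(t)^m$. The Gauss map is Lipschitz and onto, and $\Phi$ is $CS$-Lipschitz by (12). So $\Phi(\nu)\ge\Phi_*-C$ on a boundary ball of radius $1/S$. By (14),
$$
Z\ge C^{-1}S^{1-n}e^{m\Phi_*},\qquad\max_{\partial\Omega}c(t)^m\le CS^{n-1}Z.\tag{17}
$$
By (14), (16) and (17), the set $\{\angle\nu\ge\Theta-S^{-1/3}\}$ contributes at most $Z/S$ to $Z$ when $\sigma$ is large.

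Let $A_1$ be the integral of $c^m\nu$ over the rest of the boundary, which is contained in $\Sigma$. Then
$$
\angle A_1\le\Theta-S^{-1/3},\qquad|A_1|\ge(1-1/S)\cos(\varepsilon/2)\,Z,\qquad|A(t)-A_1|\le Z/S .
$$
Hence $\angle A(t)\le\Theta-S^{-1/3}+C/S<\Theta$. Moreover, using (14) for the second pair of inequalities,
$$
1-\frac{\varepsilon^2}8-\frac2S\le\frac{|A(t)|}Z\le1,\qquad1-\frac1S-o(1)\le\frac{\|g(t)\|^m}Z\le1+o(1).
$$
For large $\sigma$, and then large $\lambda$, (B) is therefore strict at time $t$.

### Conclusion

By continuity, (B) holds on $[0,T^*)$. By (8), $T^*\le C\lambda^{-2}<\infty$.

By (F2), $A$ is unbounded, so $T'\to T^*$ as $T\to T^*$. Passing to this limit in (8) gives the first part of (2). In the same limit $s(t)\to\log\frac{T^*}{T^*-t}$, so (17) and $Z\le C|A|$ give the second part on $\partial\Omega$. The maximum principle for $c_t=\Delta c-A\cdot\nabla c$ extends it to $\Omega$. This proves Proposition 4. ∎

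## 6. Proof of Theorem 3

### The entropy is convex in time

The following computation adapts the proof of Costa's concavity of entropy power [Co, V].

Let $v=\nabla\log c-A$ and $D=\nabla^2\log c$. We have $c_t=\nabla\cdot(cv)$ in $\Omega$ and $v\cdot\nu=0$ on $\partial\Omega$. Differentiating $(\log c)_t=\nabla\cdot v+v\cdot\nabla\log c$ gives
$$
c\,v_t=\nabla\cdot(cD)+cDv-cA' .
$$
Integrating by parts and using $\int cv=(1-M)A$, we get
$$
\frac d{dt}\int c|v|^2=-2\int c|D|^2+2\int_{\partial\Omega}c\,\nu\cdot Dv+2(M-1)A\cdot A' .
$$
Differentiating $v\cdot\nu=0$ in the tangent direction $v$ gives $\nu\cdot Dv=-\mathrm{II}(v,v)$. Here $\mathrm{II}$ is the second fundamental form, which is nonnegative by convexity.

When we differentiate (4), the terms containing $A'$ cancel:
$$
H''=2\int c|D|^2+2\int_{\partial\Omega}c\,\mathrm{II}(v,v).\tag{18}
$$
Also $H'=-\int\nabla c\cdot v=\int c\operatorname{tr}D$. By Cauchy–Schwarz,
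$$
H''\ge\frac2{nM}(H')^2 .
$$

### Part (a)

If $H'(t)=J(c(t))>0$, the last inequality gives the stated bound on $T^*-t$.

Otherwise $H$ is nonincreasing. By (F1) and (F2), the solution is global and precompact in $C^2$ for $t\ge1$. Since $H'\le0$, (18) gives $\int_1^\infty\!\int c|D|^2<\infty$. Choose $t_j\to\infty$ such that $\int c|D|^2\to0$ and $c(t_j)\to c_\infty$ in $C^2$.

On each component of $\{c_\infty>0\}$, the function $\log c_\infty$ is affine, so $c_\infty$ is bounded away from zero there. Hence $c_\infty$ is a positive multiple of some $e^{a\cdot x}$ on all of $\Omega$. Its drift is $Ma$, so the boundary condition gives $(1-M)\,a\cdot\nu=0$ on $\partial\Omega$. Thus $a=0$ and $c_\infty=\bar c$.

It follows that $H$ decreases to its minimum value $M\log\bar c$. Pinsker's inequality and compactness give $c(t)\to\bar c$ uniformly.

### Part (b)

By (a), a solution blows up exactly when $H(t_2)>H(t_1)$ for some $0<t_1<t_2<T^*$. This is an open condition on the datum. Blow-up data of mass $M$ exist by Theorem 2(a), so density follows from the assertion about segments. We prove that assertion in three steps.

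*1. Global solutions that come close to $\bar c$ stay close.* Given $r>0$, there is $r'>0$ with the following property: a global solution with $\|c(t_1)-\bar c\|_\infty<r'$ satisfies $\|c(t)-\bar c\|_\infty<r$ for all $t\ge t_1$.

On $[t_1,t_1+1]$ this is continuous dependence. At a first later time with $\|c(t)-\bar c\|_\infty=r$, (F1) bounds $c(t)$ in $C^1$. On the other hand, the monotonicity of $H$ and Pinsker's inequality give $\|c(t)-\bar c\|_1\le Cr'$. These facts are incompatible for small $r'$.

*2. An analytic equation for small global solutions.* Let $\mathcal X$ be the space of continuous functions on $\overline\Omega$ with mean zero, and let $\mathcal Y=C_b([0,\infty);\mathcal X)$. Put
$$
\mathcal Aw=\int_{\partial\Omega}w\nu,\qquad\mathcal Kf(t)=\int_0^tK(t-\tau)f(\tau)\,d\tau .
$$
The operator $K(t)$ takes values in $\mathcal X$, so its norm decays exponentially as $t\to\infty$. For $w=c-\bar c$, equation (3) becomes
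$$
\mathcal F(w_0,w):=Lw-e^{t\Delta}w_0-\mathcal K[w\,\mathcal Aw]=0,\qquad Lw=w-\bar c\,\mathcal K[\mathcal Aw].
$$
Here $\mathcal F:\mathcal X\times\mathcal Y\to\mathcal Y$ is a continuous quadratic polynomial.

We show that $L$ has a bounded left inverse. Let $\varphi_j$ be the nonconstant orthonormal Neumann eigenfunctions, with eigenvalues $\mu_j>0$, and put $b_j=\int\nabla\varphi_j$. If $Lw=h$, then $\alpha=\mathcal Aw$, extended by zero to $t<0$, solves
$$
\alpha-k*\alpha=\mathcal Ah,\qquad k(t)=\mathbf 1_{t>0}\,\bar c\sum_je^{-\mu_jt}\,b_jb_j^{T}.
$$
The fields $\nabla\varphi_j/\sqrt{\mu_j}$ form an orthonormal basis of $\nabla H^1(\Omega)$, which contains the constant fields. Parseval's identity gives $\sum b_jb_j^T/\mu_j=|\Omega|\,\mathrm{Id}$. Hence $k\in L^1(\mathbb R)$ and
$$
\hat k(\tau)=\bar c\sum_j\frac{b_jb_j^T}{\mu_j+i\tau},\qquad\hat k(0)=M\,\mathrm{Id}.
$$
For real $\tau\ne0$ the imaginary part of $\hat k(\tau)$ is definite. Since $M\neq1$, the matrix $\mathrm{Id}-\hat k(\tau)$ is invertible for every real $\tau$. By Wiener's lemma [GLS, Chapter 2], $\mathrm{Id}-k*$ is then invertible on $L^\infty(\mathbb R)$. Therefore
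$$
Rh=h+\bar c\,\mathcal K\big[(\mathrm{Id}-k*)^{-1}\mathcal Ah\big]
$$
defines a bounded operator on $\mathcal Y$ with $RL=\mathrm{Id}$.

By the analytic implicit function theorem, for small $w_0$ the equation $R\mathcal F(w_0,w)=0$ has a unique small solution $w=\mathcal W(w_0)$, and $\mathcal W$ is analytic.

*3. Segments.* Let $c^\theta$, $\theta\in[0,1]$, be the solutions issuing from a segment of data. Let $\mathcal I$ be the closed set of $\theta$ for which $c^\theta$ is global. Suppose $\theta_*$ is an accumulation point of $\mathcal I$.

By (a), we can choose $t_1$ so that $c^{\theta_*}(t_1)$ is as close to $\bar c$ as we wish. The map $w_0(\theta)=c^\theta(t_1)-\bar c$ is analytic near $\theta_*$. Indeed, the Picard iterates for (3) are polynomials in the datum, they converge uniformly for bounded complex data on short time intervals, and finitely many such intervals cover $[0,t_1]$.

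By step 1, for $\theta\in\mathcal I$ near $\theta_*$ the function $c^\theta(t_1+\cdot)-\bar c$ is small in $\mathcal Y$. It therefore equals $\mathcal W(w_0(\theta))$. So the analytic function
$$
\theta\mapsto\mathcal F\big(w_0(\theta),\mathcal W(w_0(\theta))\big)
$$
has zeros accumulating at $\theta_*$, and it vanishes identically near $\theta_*$. Hence $c^\theta$ is global for all $\theta$ near $\theta_*$.

The set of accumulation points of $\mathcal I$ is thus open and closed in $[0,1]$. So $\mathcal I$ is either finite or all of $[0,1]$. ∎
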